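\documentclass[11pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{ques}[conj]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Universality of class numbers in parabolic subgroups of general linear groups}
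\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of $\mF_q$-points of any scheme of finite type over $\mZ$ is a linear combination, with coefficients rational in $q$, of class numbers of unipotent radicals of parabolic subgroups of general linear groups over $\mF_q$. We deduce that the number of conjugacy classes of a parabolic subgroup with given block sizes, the number of its unipotent classes and the class number of its unipotent radical need not be polynomial in $q$, even in a fixed characteristic. This disproves a conjecture of Evseev and answers a question of Goodwin and R\"ohrle.
\end{abstract}

\section{Introduction}\label{intro}

Let $\bl=(l_1,\ldots,l_r)$ be a tuple of nonnegative integers, with sum $|\bl|$. For a prime power $q$, write $M^{\bl}(q)$ for the algebra of block upper triangular matrices over $\mF_q$ whose diagonal blocks have sizes $l_1,\ldots,l_r$. Its group of units $P^{\bl}(q)$ is a \emph{parabolic} subgroup of $\GL_{|\bl|}(q)$. The elements whose diagonal blocks are identity matrices form the \emph{unipotent radical} $U^{\bl}(q)$.

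We write $k(G)$ for the number of conjugacy classes of a finite group $G$. Let $\rho_{\bl}(q)$ be the number of $P^{\bl}(q)$-orbits on the nilpotent elements of $M^{\bl}(q)$, which is also the number of unipotent classes of $P^{\bl}(q)$. We are concerned with the following two problems, posed by A.~Evseev~\cite[Conjecture 1]{Evseev} and by S.M.~Goodwin and G.~R\"ohrle~\cite[Question 1.1]{GR} respectively.

\begin{conj}\label{evcon}
Each of the functions $q\mapsto\rho_{\bl}(q)$ is polynomial.
\end{conj}

\begin{ques}\label{grq}
Is each of the functions $q\mapsto k(U^{\bl}(q))$ polynomial?
\end{ques}

For the tuples $(1^m)=(1,\ldots,1)$, both amount to the conjecture of G.~Higman~\cite{Higman} on unitriangular groups, which I.~Pak and A.~Soffer~\cite{PS} have verified for $m\le 16$. Conjecture~\ref{evcon} holds when $|\bl|\le 6$ and when $\bl$ has two entries, one of which is at most $6$ (see~\cite{Murray,Evseev}). Question~\ref{grq} has a positive answer when $r\le 5$ (see~\cite{GR}).

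The main theorem of~\cite{Evseev} writes $\rho_{(j,m)}(q)$ as a linear combination of the numbers $\rho_{\bl}(q)$ with $|\bl|=m$. By inverting this formula, Evseev recovers $\rho_{(1^m)}(q)$ from the numbers $\rho_{(j,m)}(q)$. One may ask which other counting functions can be recovered from class numbers of parabolic subgroups and their radicals. We show that, if arbitrary tuples are allowed, then all of them can.

\begin{thm}\label{main}
Let $Y$ be a scheme of finite type over $\mZ$. There are tuples $\bl^1,\ldots,\bl^t$ and polynomials $a_0,\ldots,a_t\in\mZ[T]$, with $a_0\ne 0$, such that
$$
a_0(q)\,|Y(\mF_q)|=\sum_{j=1}^t a_j(q)\,k\bigl(U^{\bl^j}(q)\bigr)
$$
for every prime power $q$.
\end{thm}

Conversely, $|U^{\bl}(q)|\,k(U^{\bl}(q))$ counts the points of the scheme of commuting pairs in $U^{\bl}$. So Theorem~\ref{main} determines the span of these class numbers over the field of rational functions in $q$. It has the following consequences.

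\begin{thm}\label{mainrho}
Let $f_{\bl}(q)$ stand either for $\rho_{\bl}(q)$ or for $k(P^{\bl}(q))$, and let $Y$ be a scheme of finite type over $\mZ$. There is a non-zero $a\in\mZ[T]$ such that $a(q)|Y(\mF_q)|$ is given, for all $q$, by a fixed polynomial with integer coefficients in $q$ and finitely many of the numbers $f_{\bl}(q^d)$, $d\ge 1$.
\end{thm}

\begin{cor}\label{false}
\begin{enumerate}[(i)]
\item Let $f_{\bl}(q)$ stand for one of $\rho_{\bl}(q)$, $k(P^{\bl}(q))$ and $k(U^{\bl}(q))$, and let $p$ be a prime. There is a tuple $\bl$ such that $f_{\bl}$ is not polynomial on the set of powers of $p^e$ for any $e\ge 1$.
\item There is a tuple $\bl$ such that $k(U^{\bl}(p))$ is not polynomial on the set of primes $p\equiv 1 \pmod m$ for any $m\ge 1$.
\end{enumerate}
In particular, Conjecture~\ref{evcon} is false and the answer to Question~\ref{grq} is negative.
\end{cor}

The proof yields a finite list of very large tuples containing a counterexample, but does not single one out. It does not decide Higman's conjecture or the case of two blocks (Conjectures 2 and 3 of~\cite{Evseev}).

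\begin{remark}
The closest earlier results concern wider classes of groups. Z.~Halasi and P.P.~P\'alfy~\cite{HP} showed that class numbers of pattern groups need not be polynomial. T.~Rossmann~\cite{Rossmann} expressed $|Y(\mF_q)|$ modulo any given power of $q$ through class numbers of suitable unipotent group schemes. There the group can be tailored to the problem, whereas here only the block sizes can be chosen. Pak and Soffer~\cite{PS} found a non-polynomial term in a recursion for $k(U^{(1^{59})}(q))$, but such a term might cancel against others. The model for Theorem~\ref{main} is the theorem of P.~Belkale and P.~Brosnan~\cite{BB} on graph hypersurfaces.
\end{remark}

We now describe the plan of the paper. Section~\ref{chains} relates the numbers $k(U^{\bl}(q))$ to descending chains of submodules of $\mF_q[[x,y]]^3$ with semisimple factors. Section~\ref{red} reduces Theorem~\ref{mainrho} to Theorem~\ref{main}, and Section~\ref{prelim} collects the commutative algebra we need.

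The main tools are developed in Section~\ref{ops}. If a factor in a chain is as large as possible, the submodule above it must come from a sheaf on the blow-up of the origin. A factor whose dimension is smaller by one has the effect of \emph{enlarging} that sheaf. We can therefore move both down and up among sheaves, and the commutator of the two moves lets us isolate sheaves with prescribed singularities.

In Section~\ref{build} we use these tools to construct sheaves that record a tuple of points and lines of the projective plane. In Section~\ref{inc} we show how to impose any set of incidences on the tuple. The theorems are deduced in Section~\ref{proofs}.

\vspace{0.6cm}
\textit{Notation and definitions}
\nopagebreak
\begin{itemize}
\item $K=\mF_q$, $V=K^3$, $R=K[[x,y]]$ and $\m=(x,y)$;
\item dimensions are taken over $K$, and the \emph{colength} of a submodule or subsheaf is the dimension of the quotient;
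\item $IW=I\otimes_K W$, where $I$ is an ideal or a sheaf of ideals and $W$ is a subspace of $V$;
\item a \emph{lattice} is a submodule of finite colength in $RV=R^3$;
\item for a lattice $F$, we put $\mu(F)=\dim F/\m F$, and $s(F)$ is the dimension of the socle of $RV/F$;
\item $[F]$ is the basis element corresponding to $F$ in a free abelian group, and operators on such groups are composed from right to left.
\end{itemize}

\section{Chains of lattices}\label{chains}

Let $\cS$ be the set of functions $f$ of $q$ that satisfy an identity $a_0(q)f(q)=\sum_j a_j(q)k(U^{\bl^j}(q))$ as in Theorem~\ref{main}. This set is closed under $\mZ[T]$-linear combinations, where $T$ acts as $q$. It contains $f$ whenever it contains $af$ for some non-zero $a\in\mZ[T]$.

For $n\ge 1$, define an operator $e_n$ on the free abelian group on the lattices by
$$
e_n[F]=\sum_{\substack{\m F\subseteq F'\subseteq F\\ \dim F/F'=n}}[F'].
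$$
Then $e_n[F]=0$ if $n>\mu(F)$, and $e_n[F]=[\m F]$ if $n=\mu(F)$. Let $\mathcal A$ be the free associative $\mZ[T]$-algebra on the symbols $e_1,e_2,\ldots$. An element of $\mathcal A$ gives an operator for every $q$.

\begin{prop}\label{mass}
For each $w\in\mathcal A$, the sum of the coefficients of $w[RV]$, regarded as a function of $q$, belongs to $\cS$.
\end{prop}

\begin{proof}
It is enough to treat $w=e_{l_1}\cdots e_{l_r}$. The sum in question is then the number of chains $F_0\subset\cdots\subset F_r=RV$ with $\m F_i\subseteq F_{i-1}$ and $\dim F_i/F_{i-1}=l_i$.

Put $n=|\bl|$, and let $C_{\bl}$ be the set of commuting pairs $(A,B)$ with $1+A,1+B\in U^{\bl}(q)$. The orbit-counting formula gives
\begin{equation}\label{burn}
|C_{\bl}|=|U^{\bl}(q)|\,k(U^{\bl}(q)).
\end{equation}
Each pair in $C_{\bl}$ makes $K^n$ into an $R$-module $M$. Let $c_h$ be the number of pairs for which $\dim M/\m M=h$.

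An element of $C_{(l_1,\ldots,l_r,a)}$ consists of a pair $(A,B)\in C_{\bl}$ and two $n\times a$ matrices $A',B'$ with $AB'=BA'$. The map $(v,v')\mapsto Av-Bv'$ has image $\m M$, so its kernel has dimension $n+h$. Hence
$$
|C_{(l_1,\ldots,l_r,a)}|=\sum_{h=0}^n c_h\,q^{a(n+h)}\qquad (a=0,\ldots,n).
$$
The determinant of this Vandermonde system is a non-zero polynomial in $q$, so each $c_h$ lies in $\cS$.

The group $P^{\bl}(q)$ acts freely on the triples $(A,B,\phi)$, where $(A,B)\in C_{\bl}$ and $\phi:RV\to M$ is a surjective homomorphism. Pulling back the standard flag along $\phi$ identifies the orbits with our chains. The number of chains is therefore
$$
\frac1{|P^{\bl}(q)|}\sum_{h=0}^n c_h\,q^{3(n-h)}\prod_{i=0}^{h-1}(q^3-q^i),
$$
which lies in $\cS$.
\end{proof}

\section{Reduction to unipotent radicals}\label{red}

Let $f_{\bl}$ be as in Theorem~\ref{mainrho}. Let $\cT$ be the set of functions of $q$ which, after multiplication by a non-zero element of $\mZ[T]$, become polynomials over $\mZ$ in $q$ and the numbers $f_{\bl}(q^d)$. This is a $\mQ$-algebra, and it is stable under the substitutions $q\mapsto q^d$. The next result shows that Theorem~\ref{main} implies Theorem~\ref{mainrho}. The decomposition by supports in its proof is standard (compare~\cite[Section 3]{Evseev} and~\cite{Mozgovoy}).

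\begin{prop}\label{ST}
We have $\cS\subseteq\cT$.
\end{prop}

\begin{proof}
For a finite dimensional module $M$, let $\phi_{\bl}(M)$ be the number of chains of submodules $0=M_0\subseteq\cdots\subseteq M_r=M$ with $\dim M_i/M_{i-1}=l_i$. Put
\begin{equation}\label{omega}
\omega_{\bl}(q)=\sum_M \frac{\phi_{\bl}(M)}{|\Aut M|},
\end{equation}
where $M$ runs over the isomorphism classes of $R$-modules of dimension $|\bl|$.

By the orbit-counting formula, $|P^{\bl}(q)|f_{\bl}(q)$ is the number of commuting pairs in $M^{\bl}(q)$ whose joint eigenvalues lie in $Z$. Here $Z=\{0\}\times\mathbb G_m$ if $f_{\bl}=\rho_{\bl}$, and $Z=\mathbb G_m^2$ otherwise. So $f_{\bl}(q)$ is the sum~\eqref{omega} taken over $K[x,y]$-modules supported on $Z$. Such modules, with their submodules and automorphisms, decompose according to the closed points of $Z$. The completed local ring of the plane at a point of degree $d$ is isomorphic to $\mF_{q^d}[[x,y]]$. Thus, summing over all $r$-tuples,
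$$
\sum_{\bl}f_{\bl}(q)\,T_1^{l_1}\cdots T_r^{l_r}
=\prod_{d\ge1}\Bigl(\sum_{\bl}\omega_{\bl}(q^d)\,T_1^{dl_1}\cdots T_r^{dl_r}\Bigr)^{n_d(q)},
$$
where $n_d(q)$ is the number of closed points of degree $d$ on $Z$. Each $n_d$ is a polynomial with rational coefficients, and $n_1\ne0$. For $|\bl|>0$, it follows that $f_{\bl}(q)-n_1(q)\omega_{\bl}(q)$ is a polynomial over $\mQ$ in $q$ and the numbers $\omega_{\bl'}(q^d)$ with $|\bl'|<|\bl|$. By induction, $\omega_{\bl}\in\cT$.

Let $M$ be an $R$-module of dimension $n\ge 1$. By P.~Hall's formula, the sum of $(-1)^j\phi_{(n_1,\ldots,n_j)}(M)$ over all tuples of positive integers with sum $n$ is the value at $(0,M)$ of the M\"obius function of the poset of submodules. This value is $(-1)^nq^{n(n-1)/2}$ if $\m M=0$. Otherwise it is $0$, because $M$ is not a sum of simple submodules (see~\cite[Chapter 3]{EC}).

Now $|C_{\bl}|/|P^{\bl}(q)|$ is obtained from~\eqref{omega} by counting only the chains whose factors are killed by $\m$. Applying the previous paragraph to each factor shows that this quotient, multiplied by a fixed power of $q$, is a signed sum of numbers $\omega_{\bl'}(q)$. By~\eqref{burn}, $k(U^{\bl}(q))$ lies in $\cT$.
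\end{proof}

\section{Preliminary results}\label{prelim}

This section belongs to the theory of contracted ideals, due to Zariski~\cite[Appendix 5]{ZS} and extended to modules by Kodiyalam~\cite{Kod}. In particular, Lemma~\ref{contr} is essentially in~\cite{Kod}, and Lemma~\ref{fat} is related to the length formula of~\cite{KM}. We give proofs of the forms we need over finite fields.

Let $X\subset\mathbb P^1_R$ be the blow-up of $\Spec R$ at $\m$, with structure sheaf $\cO$ and exceptional curve $E\cong\mathbb P^1_K$. The ideal sheaf of $E$ is $\m\cO=\cO(1)$, and its restriction to $E$ has degree $1$. We have $H^0(\cO(j))=\m^j$ for $j\ge0$ and $H^1(\cO(j))=0$ for $j\ge-1$. Also, $H^2$ vanishes on coherent sheaves. Hence $H^1$ vanishes on globally generated coherent sheaves.

The local ring $\cO_\eta$ at the generic point of $E$ is a discrete valuation ring, and any element of $\m\setminus\m^2$ is a uniformiser. For a lattice $F$, put $F_\eta=\cO_\eta F$, and let the \emph{order} $o(F)$ be the length of $\cO_\eta V/F_\eta$. This is the least $\m$-adic order of a determinant formed from three elements of $F$. If $F'\subseteq F$, then $o(F')\ge o(F)$. If $uF\subseteq F'$ for some $u\in\m^j\setminus\m^{j+1}$, then
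\begin{equation}\label{speed}
o(F')\le o(F)+3j.
\end{equation}
We write $\cO F$ for the subsheaf of $\cO V$ generated by $F$.

\begin{lem}\label{contr}
For every lattice $F$, we have $\mu(F)=3+s(F)$ and $s(F)\le o(F)$. If $s(F)=o(F)$, then $F=H^0(\cO F)$.
\end{lem}

\begin{proof}
Let $M=RV/F$. The Koszul complex identifies $\operatorname{Tor}_1(F,K)=\operatorname{Tor}_2(M,K)$ with the socle of $M$. So a minimal resolution of $F$ has the form $0\to R^{s(F)}\to R^{\mu(F)}\to F\to0$. Comparing ranks gives the first statement.

The other statements are unaffected by a finite extension of $K$. We may therefore choose coordinates so that $x$ does not divide the leading form of some determinant of order $o(F)$. Then $\dim M/xM=o(F)$. The kernel of $x$ on $M$ has the same dimension and contains the socle, so $s(F)\le o(F)$.

Suppose that equality holds. Then $xg\in F$ implies $yg\in F$, for $g\in RV$. Let $f\in H^0(\cO F)\subseteq RV$. As $f\in R[y/x]F$, we have $x^nf\in\m^nF$ for some $n$. If $n>0$, write $x^nf=y^ng+xh$ with $g\in F$ and $h\in\m^{n-1}F$. Then $g=xg'$ for some $g'\in RV$, and $x^{n-1}f=y^{n-1}(yg')+h\in\m^{n-1}F$. By descent, $f\in F$.
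\end{proof}

We call $F$ \emph{contracted} if $s(F)=o(F)$. The next two lemmas use the following observation. Let $d_1\ge d_2\ge d_3\ge0$, and let $\cK$ be a subsheaf of rank at most $h$ in $\bigoplus_j\cO_E(d_j)$. The $j$th largest degree in a splitting of $\cK$ is at most $d_j$. Hence
\begin{equation}\label{P1}
\dim H^0(\cK)\le\sum_{j\le h}(d_j+1),\quad\text{with equality only if }\ \cK\cong\bigoplus_{j\le h}\cO_E(d_j).
\end{equation}

\begin{lem}\label{fat}
Let $b\ge0$ and $c\in\{0,1,2\}$. A lattice $F$ with $o(F)\ge3b+c$ has colength at least $3b(b+1)/2+c(b+1)$. The lattices attaining this bound are $\m^bW+\m^{b+1}V$, where $W$ has codimension $c$ in $V$. They are contracted and have order $3b+c$.
\end{lem}

\begin{proof}
Let $c_j\le 3$ be the number of elementary divisors of $F_\eta\subseteq\cO_\eta V$ with exponent greater than $j$, so that $\sum_{j\ge0}c_j=o(F)$. The leading forms of degree $j$ of elements of $F$ generate a subsheaf of $\cO_E(j)\otimes V$ of rank at most $3-c_j$. By~\eqref{P1}, they have codimension at least $(j+1)c_j$ in $\m^jV/\m^{j+1}V$. So the colength of $F$ is at least $\sum_j(j+1)c_j$. This sum is smallest precisely for the sequence $(3,\ldots,3,c,0,\ldots)$ with $c_b=c$, which gives the bound.

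If the bound is attained, then $\m^{b+1}V\subseteq F\subseteq\m^bV$. By~\eqref{P1}, the leading forms of degree $b$ are then all the sections of a subsheaf isomorphic to $\cO_E(b)^{3-c}$, and such a subsheaf equals $\cO_E(b)\otimes W$ for some $W$. Conversely, $\m^bW+\m^{b+1}V$ has the stated colength and order, and it is contracted because $\m^j$ needs $j+1$ generators.
\end{proof}

For a contracted lattice $F$, let $\cE(F)$ be the quotient of $(\cO F)|_E$ by its torsion. This is a globally generated vector bundle of rank $3$ on $E$. Since $F=H^0(\cO F)$ and $H^1((\cO F)(1))=0$, the natural map $F\to H^0(\cE(F))$ is surjective.

\begin{lem}\label{move}
Let $F$ be contracted, with $\cE(F)\cong\bigoplus_j\cO_E(d_j)$ and $d_1\ge d_2\ge d_3$. Let $u\in\m\setminus\m^2$ and $c\in\{1,2,3\}$. If $F'$ is a lattice with $uF\subseteq F'\subseteq F$ and $s(F')\ge o(F)+c$, then
$$
\dim F/F'\ge\sum_{j>3-c}(d_j+1).
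$$
If $c=3$ or $d_{3-c}>d_{4-c}$, then at most one such $F'$ attains the bound.
\end{lem}

\begin{proof}
The generic fibre of $\cE(F)$ is $F_\eta/uF_\eta$. The image of $F'$ spans the subspace $F'_\eta/uF_\eta$, whose codimension is $o(F')-o(F)\ge c$. So $F'$ generates a subsheaf $\cK\subseteq\cE(F)$ of rank at most $3-c$. As $F/F'$ surjects onto $H^0(\cE(F))/H^0(\cK)$, the bound follows from~\eqref{P1}.

If it is attained, then $F'$ is the preimage of $H^0(\cK)$ and $\cK\cong\bigoplus_{j\le3-c}\cO_E(d_j)$. Under the last hypothesis, $\cE(F)$ has only one such subsheaf.
\end{proof}

\begin{lem}\label{reg}
Let $\cF\subseteq\cO V$ be a coherent subsheaf that equals $\cO V$ outside $E$, and suppose that $H^1(\cF(-1))=0$. Then $F=H^0(\cF)$ is a contracted lattice with $\cO F=\cF$. Moreover, $H^1(\cF(j))=0$ and $H^0(\cF(j))=\m^jF$ for all $j\ge0$.
\end{lem}

\begin{proof}
The sections $x,y$ of $\cO(1)$ give exact sequences
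$$
0\to\cF(j-1)\to\cF(j)^{\oplus2}\to\cF(j+1)\to0,
$$
from which the last statement follows by induction. For large $j$, the sheaf $\cF$ contains $\cO(j)V$, and $\cF(j)$ is generated by its sections $\m^jF$. So $F$ is a lattice and $\cO F=\cF$.

It also follows that $F/\m F=H^0(\cF|_E)$ and $H^1(\cF|_E)=0$. The double dual $\cF^{**}$ is locally free with determinant $\cO(o(F))$, and $\cF^{**}/\cF$ has finite length. Therefore $\mu(F)=\chi(\cF|_E)=\chi(\cF^{**}|_E)=3+o(F)$.
\end{proof}

A \emph{modification} is a coherent subsheaf of $\cO V$ of finite colength. The quotient is supported at finitely many closed points of $E$. For a modification $\cF$ and $N\ge0$, put
$$
\Lambda_N(\cF)=H^0(\cF(N))\subseteq\m^NV.
$$

\begin{lem}\label{corr}
Let $0\le n\le N$.
\begin{enumerate}[(i)]
\item Every lattice of colength $n$ in $\m^NV$ has order $3N$.
\item If $\cF$ is a modification of colength $n$, then $H^1(\cF(N-1))=0$. Hence $\Lambda_N(\cF)$ generates $\cF(N)$, and $\m\Lambda_N(\cF)=\Lambda_{N+1}(\cF)$.
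\item The map $\Lambda_N$ is a bijection from the modifications of colength $n$ onto the contracted lattices of colength $n$ in $\m^NV$.
\item If $\cF,\cF'$ are modifications of colength at most $N$ and $I$ is an ideal of $R$, then $I\cF\subseteq\cF'$ if and only if $I\Lambda_N(\cF)\subseteq\Lambda_N(\cF')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Lemma~\ref{fat} with $b=N$ and $c=1$.

We prove (ii) by induction on $n$, the case $n=0$ being clear. After a finite extension of $K$, there is a modification $\cF_1\supset\cF$ with $\dim\cF_1/\cF=1$. By induction, $\cF_1(N-1)$ is globally generated. So its sections surject onto the one-dimensional quotient, and $H^1(\cF(N-1))$ embeds in $H^1(\cF_1(N-1))=0$. The rest of (ii) is Lemma~\ref{reg}, and (iv) is a consequence of (ii).

By (ii) and Lemma~\ref{reg}, the map in (iii) is well defined and injective. Let $F$ be contracted of colength $n$ in $\m^NV$. By (i), $\cO F=\cF(N)$ for a modification $\cF$, and $F=\Lambda_N(\cF)$ by Lemma~\ref{contr}. Since $H^1(\cO F)=0$, the colength of $\cF$ is $n$.
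\end{proof}

\section{Operators on the blow-up}\label{ops}

A \emph{family} $v$ of colength $n$ assigns to each $q$ an integer combination $v_q$ of modifications of colength $n$ over $\mF_q$. We call $v$ \emph{attainable} if there exist $N\ge n$, $w\in\mathcal A$ and a non-zero $a\in\mZ[T]$ such that
$$
w[RV]=a(q)\Lambda_N(v_q)\quad\text{for all }q.
$$
For example, $[\cO V]$ is attainable. By Proposition~\ref{mass}, the sum of the coefficients of an attainable family lies in $\cS$.

If $F$ has colength at most $N$ in $\m^NV$, Lemmas~\ref{contr} and~\ref{corr} give
\begin{equation}\label{test}
e_{3N+3}[F]=\begin{cases}[\Lambda_{N+1}(\cF)]&\text{if $F$ is contracted and $\cO F=\cF(N)$,}\\ 0&\text{if $F$ is not contracted.}\end{cases}
\end{equation}
So the integer $N$ in the definition may always be increased. It follows that the attainable families of a given colength form a $\mZ[T]$-module. If $av$ is attainable for a non-zero $a\in\mZ[T]$, then so is $v$.

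For $j\ge1$, define operators on modifications by
$$
D_j[\cF]=\sum_{\substack{\m\cF\subseteq\cF'\subseteq\cF\\ \dim\cF/\cF'=j}}[\cF'],
\qquad
D^*[\cF]=\sum_{\substack{\cF\subseteq\cF'\subseteq\cO V\\ \dim\cF'/\cF=1}}[\cF'].
$$

\begin{lem}\label{updown}
If $v$ is attainable, then so are $D_jv$ and $D^*v$.
\end{lem}

\begin{proof}
Let $\cF$ have colength $n$, let $N\ge n+j$, and put $F=\Lambda_N(\cF)$. By~\eqref{test} and Lemma~\ref{corr},
$$
e_{3N+3}\,e_j[F]=\Lambda_{N+1}(D_j[\cF]).
$$
It remains to show that
$$
e_{3N+6}\,e_{3N+2}[F]=\Lambda_{N+2}(D^*[\cF]).
$$
Since $\mu(F)=3N+3$, the terms of $e_{3N+2}[F]$ are the lattices $F'$ with $\m F\subset F'\subseteq F$ and $\dim F'/\m F=1$. They satisfy $o(F')\le o(\m F)=3N+3$. If $e_{3N+6}[F']\ne0$, then $s(F')\ge3N+3$. So $F'$ is contracted and $F'_\eta=(\m F)_\eta$, which forces $F'\subseteq\m^{N+1}V$. Hence $F'=\Lambda_{N+1}(\cF')$ for a term $\cF'$ of $D^*[\cF]$.

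Conversely, each such term satisfies $\m\cF'\subseteq\cF$, so $\Lambda_{N+1}(\cF')=\m\Lambda_N(\cF')$ lies in $F$ and occurs in $e_{3N+2}[F]$. Now apply~\eqref{test}.
\end{proof}

Let $z$ be a $K$-rational point of $E$. The completed local ring $R_z$ of $X$ at $z$ has the form $K[[u,t]]$, where $\m R_z=uR_z$. Write $\m_z$ for its maximal ideal. The results of Section~\ref{prelim} apply to $R_z$, and the completed stalk $\cF_z$ of a modification is a lattice over $R_z$. Stalks may be prescribed freely at finitely many points.

Call a rational point $z$ \emph{singular} for $\cF$ if $s(\cF_z)>0$, that is, if $\cF_z\ne R_zV$. The \emph{type} of $\cF$ is the multiset of the numbers $s(\cF_z)$ at the singular points. It takes no account of points that are not rational. Let $\Pi_\tau$ be the operator that fixes the modifications of type $\tau$ and kills all others.

The commutator used in the next proof is of the kind familiar from differential posets~\cite{Stanley} and from Nakajima's operators on Hilbert schemes~\cite{Nakajima}.

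\begin{prop}\label{proj}
If $v$ is attainable, then so is $\Pi_\tau v$ for every $\tau$.
\end{prop}

\begin{proof}
Put $H=D^*D_1-D_1D^*$. Let $\cF\ne\cF'$ have the same colength. Then $\cF\cap\cF'$ has colength $1$ in both if and only if both have colength $1$ in $\cF+\cF'$. So $[\cF']$ has coefficient $0$ in $H[\cF]$.

At a rational point $z$ with $s(\cF_z)=\sigma$, there are $(q^{\sigma+3}-1)/(q-1)$ ways to shrink the stalk by one dimension, by Lemma~\ref{contr}. There are $(q^\sigma-1)/(q-1)$ ways to enlarge it. The difference is $(q^2+q+1)q^\sigma$. Thus, if $\cF$ has type $\tau$, then $H[\cF]=h_\tau(q)[\cF]$, where
$$
h_\tau(T)=(T^2+T+1)\Bigl(T+1+\sum_{\sigma\in\tau}(T^\sigma-1)\Bigr).
$$
Distinct types give distinct polynomials. Let $\tau'$ run over the finitely many multisets of positive integers, other than $\tau$, whose sum is at most the colength of $v$. Then
$$
\prod_{\tau'}\bigl(H-h_{\tau'}(q)\bigr)\,v=\prod_{\tau'}\bigl(h_\tau(q)-h_{\tau'}(q)\bigr)\,\Pi_\tau v,
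$$
and the left-hand side is attainable by Lemma~\ref{updown}.
\end{proof}

We next repeat the argument after a second blow-up. Let $X_z$ be the blow-up of $\Spec R_z$ at $\m_z$, with exceptional curve $E_z$. The strict transform of $E$ meets $E_z$ in one rational point, the \emph{node}. The function $u$ has order $2$ at the node and order $1$ at the other $q$ rational points of $E_z$.

Call $\cF$ \emph{shallow} if, at each singular point $z$, we have $\cF_z=\Lambda_{a_z}(\cG^z)$ for an integer $a_z$ and a modification $\cG^z$ on $X_z$ of colength less than $a_z$. Then $s(\cF_z)=3a_z$, so $a_z$ and $\cG^z$ are determined by $\cF$. The singular points of the sheaves $\cG^z$ are the \emph{secondary points} of $\cF$. The union of the types of the $\cG^z$, as multisets, is its \emph{secondary type}. On combinations of shallow modifications, let $\Pi'_\upsilon$ be the projection onto those of secondary type $\upsilon$.

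\begin{prop}\label{proj2}
Suppose that $v$ is attainable and that all its terms are shallow of one type $\tau$. Then $\Pi'_\upsilon v$ is attainable for every $\upsilon$.
\end{prop}

\begin{proof}
A term $\cF'$ of $D_1[\cF]$ or $D^*[\cF]$ differs from $\cF$ at a single rational point $z$. It has the same type as $\cF$ if and only if $s(\cF'_z)=s(\cF_z)$, and this requires $z$ to be singular for $\cF$.

Suppose that $\cF_z=\Lambda_a(\cG)$, where $\cG$ has colength less than $a$ in the case of $D_1$, and at most $a$ in the case of $D^*$. We claim that $s(\cF'_z)=3a$ if and only if $\cF'_z$ is a contracted sublattice of $\m_z^aV$. For $D_1$, this follows from Lemma~\ref{corr}(i). For $D^*$, note in addition that $o(\cF'_z)\le3a$, with equality only if $\cF'_z\subseteq\m_z^aV$.

By Lemma~\ref{corr}, the operator $\Pi_\tau D_1$ therefore sums over all ways to shrink one of the sheaves $\cG^z$ by one dimension. Likewise, $\Pi_\tau D^*$ sums over all ways to enlarge one of them. Let $m$ be the number of entries of $\tau$. As in the previous proof, the commutator of these two operators multiplies a shallow modification of type $\tau$ and secondary type $\upsilon$ by
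$$
(q^2+q+1)\Bigl(m(q+1)+\sum_{\sigma\in\upsilon}(q^\sigma-1)\Bigr).
$$
The same interpolation completes the proof.
\end{proof}

\begin{lem}\label{step2}
Let $\cF$ be shallow of type $\tau$. Suppose that the sum of $j$ and the colengths of all the $\cG^z$ is less than every $a_z$. Then each term $\cF'$ of $\Pi_\tau D_j[\cF]$ is shallow, with the same singular points and the same integers $a_z$, and its sheaves $\cG'^{\,z}$ satisfy
$$
u\cG^z\subseteq\cG'^{\,z}\subseteq\cG^z,\qquad\sum_z\dim\cG^z/\cG'^{\,z}\le j.
$$
Every system $(\cG'^{\,z})$ satisfying these inclusions, with sum equal to $j$, comes from exactly one term. That term agrees with $\cF$ away from the singular points.
\end{lem}

\begin{proof}
Singular points of $\cF$ are singular for $\cF'$, and there are no others because the types agree. By Lemma~\ref{corr}(i), $s(\cF'_z)\le o(\cF'_z)=3a_z$ for each singular $z$. Comparing the sums of the two types, we get equality for each $z$. All the assertions now follow from Lemma~\ref{corr}(iii) and (iv).
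\end{proof}

A type does not say at which point each of its entries occurs. We recover this information by keeping the entries far apart.

\begin{lem}\label{match}
Let $\cF'$ be a term of $D_j[\cF]$, with singular points $z_1,\ldots,z_m$, and put $\sigma_i=o(\cF_{z_i})$. Suppose that $\sigma_i>\sigma_{i+1}+6$ for $i<m$, and that $\cF'$ has type $\{\tau_1,\ldots,\tau_m\}$ with $\tau_i\ge\sigma_i$. Then $s(\cF'_{z_i})=\tau_i$ for all $i$.

In the situation of Lemma~\ref{step2}, the same statement holds for the secondary points and secondary type of $\cF'$, with the stalks of the $\cG^z$ and $\cG'^{\,z}$ in place of those of $\cF$ and $\cF'$.
\end{lem}

\begin{proof}
In both cases $u$ has order at most $2$ at the points concerned. By Lemma~\ref{contr} and~\eqref{speed}, the new value of $s$ at the $i$th point is at most $\sigma_i+6$. So the entry $\tau_1$ can occur only at the first point. Among the remaining points, $\tau_2$ can occur only at the second, and so on.
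\end{proof}

\section{An inductive construction}\label{build}

Fix a bipartite graph $\Gamma$ with vertices $1,\ldots,n$ and with $g$ edges. Put $c_i=2$ for the vertices in one part (the \emph{point vertices}) and $c_i=1$ for those in the other (the \emph{line vertices}). Define
$$
b_i=g+4(n+1-i),\qquad B=\frac32\sum_{i=1}^n(b_i+1)(b_i+2),\qquad a_i=B+(g+4)(n+1-i).
$$
Note that $a_i-b_i>g+4$.

Let $z$ be a rational point of $E$, and let $z'$ be a rational point of $E_z$ other than the node. Choose the coordinate $t$ in $R_z=K[[u,t]]$ so that $u$ and $t/u$ are coordinates at $z'$. For $0\le b\le a$, define an ideal of $R_z$ by
$$
J(a,b)=\{f\in\m_z^a: f/u^a\in\m_{z'}^b\}=(u^it^j:\ i+j\ge a,\ i+2j\ge a+b).
$$
The following facts can be read off from the monomials.
\begin{enumerate}
\item[(J1)] The ideal $J(a,b)$ has order $a$ and needs $a+1$ generators. Its leading forms of degree $a$ are the multiples of $t^b$. Hence a direct sum $F$ of three such ideals is contracted, and a summand $J(a,b)$ contributes a line bundle of degree $a-b$ to $\cE(F)$.
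\item[(J2)] If $b\ge1$, then $J(a+1,b-1)=J(a,b)\cap\m_z^{a+1}$. This ideal contains $uJ(a,b)$ and has colength $a-b+1$ in $J(a,b)$.
\item[(J3)] The image of $J(a,b)$ modulo $u$ is $(t^a)$. If $b<a$, then $uf\in J(a,b)$ if and only if $f\in J(a-1,b)$.
\end{enumerate}
For a subspace $W$ of $V$ and $b<a$, put
$$
L(a,b,W)=J(a,b)W+J(a,b+1)V.
$$
This is $\Lambda_a(\cG)$, where $\cG$ is the modification on $X_z$ whose only non-trivial stalk is $\m_{z'}^bW+\m_{z'}^{b+1}V$.

A \emph{datum} $\delta$ consists of distinct rational points $z_1,\ldots,z_n$ of $E$, rational points $z'_i\in E_{z_i}$ other than the nodes, and subspaces $W_i\subseteq V$ of codimension $c_i$. Given tuples $\alpha=(\alpha_i)$ and $\beta=(\beta_i)$, let $\cF(\delta;\alpha,\beta)$ be the modification whose stalk at $z_i$ is $L(\alpha_i,\beta_i,W_i)$ for each $i$ and which equals $\cO V$ elsewhere.

We shall use two kinds of composite operators, applied to families all of whose terms have one type $\tau$.
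\begin{itemize}
\item The \emph{move} $(j;\sigma\to\sigma')$ is $\Pi_{\tau'}D_j$, where $\tau'$ is obtained from $\tau$ by replacing the entry $\sigma$ with $\sigma'$. If $\sigma=0$, the entry $\sigma'$ is added instead.
\item The \emph{secondary move} $(j;\sigma\to\sigma')$ is $\Pi'_{\upsilon'}\Pi_\tau D_j$. Here the terms must satisfy the hypothesis of Lemma~\ref{step2} and have one secondary type $\upsilon$, and $\upsilon'$ is obtained from $\upsilon$ in the same way.
\end{itemize}
Both preserve attainability, by Section~\ref{ops}. Singular points stay singular under $D_j$. So a move creates exactly one new singular point if $\sigma=0$, and none otherwise. The same holds for secondary moves and secondary points.

\begin{prop}\label{store}
The family $\sum_\delta[\cF(\delta;(a_i),(b_i))]$, where $\delta$ runs over all data, is attainable.
\end{prop}

\begin{proof}
We start from $[\cO V]$. Before each move below, the stalks at the singular points are contracted, and their orders differ by at least $9$. When a new point is to be created, these orders are also at least $9$. The same holds at the secondary points before each secondary move. So, by Lemma~\ref{match}, the value $s=\sigma'$ is taken at the point that had order $\sigma$, or at the new point if $\sigma=0$. Throughout the secondary moves, the total colength of the $\cG^z$ remains at most $B$, while $a_z>B$. So Lemma~\ref{step2} applies to all of them.

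For $i=1,\ldots,n$ in turn, apply the moves $(3a+3;\,3a\to3a+3)$ for $a=0,\ldots,a_i-2$. By Lemma~\ref{fat}, a sublattice of $\m_z^aV$ with $s=3a+3$ has colength at least $3a+3$ in $\m_z^aV$, with equality only for $\m_z^{a+1}V$. So each move replaces a stalk $\m_z^aV$ with $\m_z^{a+1}V$ and changes nothing elsewhere. We obtain the sum, over all tuples of distinct points $z_1,\ldots,z_n$, of the modifications with stalks $\m_{z_i}^{a_i-1}V$.

Now suppose that $z'_h$ and $W_h$ have been introduced for all $h<i$, so that the stalk at $z_h$ is $L(a_h,b_h,W_h)$. We introduce $z'_i$ and $W_i$ in three steps.

\emph{Step 1.} Apply the secondary moves $(3;0\to3)$ and $(6;3\to6)$ in succession. By Lemmas~\ref{fat} and~\ref{step2}, the effect is to sum over the rational points $z'$ of $E_{z_1}\sqcup\cdots\sqcup E_{z_n}$ other than $z'_1,\ldots,z'_{i-1}$, placing the stalk $\m_{z'}^2V$ at $z'$.

If we apply the single secondary move $(9;0\to6)$ instead, the same lemmas show that the new stalk is again $\m_{z'}^2V$. This time it must contain $uV$, which happens exactly when $z'$ is a node. The difference of the two families is attainable, and in it $z'$ runs over those of the above points that are not nodes.

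\emph{Step 2.} Put $a=a_i-1$, and apply the move $(3a-3;\,3a\to3a+3)$ to this difference. If $z'\notin E_{z_i}$, then the stalk at $z_i$ is $\m_{z_i}^aV$. Raising $s$ by $3$ then requires colength at least $3a+3$, so the term is killed. If $z'\in E_{z_i}$, then the stalk is $J(a,2)V$. By (J1), (J2) and Lemma~\ref{move} with $c=3$, the move replaces it with $J(a_i,1)V$ and changes nothing elsewhere. Rename $z'$ as $z'_i$. The stalk of $\cG^{z_i}$ at $z'_i$ is now $\m_{z'_i}V$.

\emph{Step 3.} Apply the secondary moves $(3b+3;\,3b\to3b+3)$ for $b=1,\ldots,b_i-1$, followed by $(c_i(b_i+1);\,3b_i\to3b_i+c_i)$. By Lemmas~\ref{fat} and~\ref{step2}, the stalk at $z'_i$ becomes $\m_{z'_i}^{b_i}W_i+\m_{z'_i}^{b_i+1}V$, and each subspace $W_i$ of codimension $c_i$ occurs once. So the stalk at $z_i$ is $L(a_i,b_i,W_i)$, and the induction is complete.
\end{proof}

\section{Imposing incidences}\label{inc}

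By (J3), the image of $L(a,b,W)$ modulo $u$ is $(t^a)V$, which does not depend on $W$. In contrast, the lattice
$$
L^+(a,b,W)=J(a,b)W+J(a+1,b)V
$$
has image $(t^a)W+(t^{a+1})V$. We shall pass from $L$ to $L^+$ at two chosen points, compare the two subspaces along $E$, and then pass back. The first and last of these steps rest on the following lemma.

\begin{lem}\label{switch}
Let $1\le b<a$, and let $W$ have codimension $c\in\{1,2\}$.
\begin{enumerate}[(i)]
\item Let $F=L(a,b,W)$. The only lattice $F'$ with $uF\subseteq F'\subseteq F$, $s(F')=3a+c$ and $\dim F/F'\le c(a-b)$ is $L^+(a,b,W)$.
\item Let $F=L^+(a,b,W)$. The only lattice $F'$ with $uF\subseteq F'\subseteq F$, $s(F')=3a+3$ and $\dim F/F'\le(3-c)(a-b+1)$ is $L(a+1,b-1,W)$.
\end{enumerate}
In both cases the bound on $\dim F/F'$ is attained.
\end{lem}

\begin{proof}
Choose a complement $W'$ to $W$. Then
\begin{align*}
L(a,b,W)&=J(a,b)W\oplus J(a,b+1)W',\\
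L^+(a,b,W)&=J(a,b)W\oplus J(a+1,b)W',\\
L(a+1,b-1,W)&=J(a+1,b-1)W\oplus J(a+1,b)W'.
\end{align*}
By (J1) and (J2), the lattices named in (i) and (ii) have the required properties and attain the bounds. In (i), $\cE(F)$ has $3-c$ summands of degree $a-b$ and $c$ of degree $a-b-1$. In (ii), it has $c$ summands of degree $a-b+1$ and $3-c$ of degree $a-b$. Uniqueness follows from Lemma~\ref{move}.
\end{proof}

Let $i$ be a point vertex and $j$ a line vertex, and let $\alpha,\beta$ be tuples with $0\le\beta_h\le\alpha_h-2$ for all $h$. Write $\cF^+(\delta;\alpha,\beta)$ for the modification obtained from $\cF(\delta;\alpha,\beta)$ by using $L^+$ in place of $L$ at $z_i$ and $z_j$. Write $\alpha-1$ for the tuple $(\alpha_h-1)$.

\begin{lem}\label{compare}
Let $N$ be sufficiently large in terms of $\alpha$ and $\beta$, and put $d=N-\sum_h\alpha_h$. For every datum $\delta$, the operator $e_{3N+9}\,e_{2d+3}\,e_{3N+4}\,e_{d-1}$ maps $[\Lambda_N(\cF^+(\delta;\alpha,\beta))]$ to
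$$
[\Lambda_{N+3}(\cF^+(\delta;\alpha-1,\beta))]
$$
if $W_i\subseteq W_j$, and to $0$ otherwise.
\end{lem}

\begin{proof}
Put $\cF=\cF^+(\delta;\alpha,\beta)$, $\cF^\flat=\cF^+(\delta;\alpha-1,\beta)$ and $F=\Lambda_N(\cF)$. We take $N$ greater than the colength of $\cF$, and large enough that $d\ge3$. By (J3),
$$
\cF\cap\cO(1)V=\cF^\flat(1).
$$
The bundle $\cE(F)$ is the image of $\cF(N)$ in $\cO_E(N)\otimes V$. By (J3) again, it may be identified with the subsheaf of $\cO_E(d)\otimes V$ of sections whose values at $z_i$ and $z_j$ lie in $W_i$ and $W_j$ respectively.

A term $F'$ of $e_{d-1}[F]$ is killed by $e_{3N+4}$ unless $s(F')\ge3N+1=o(F)+1$. If $W_i\not\subseteq W_j$, then $V=W_i\oplus W_j$, and so $\cE(F)\cong\cO_E(d-1)^3$. In this case Lemma~\ref{move} with $c=1$ requires $\dim F/F'\ge d$, and no term survives.

Assume from now on that $W_i\subseteq W_j$. A basis of $V$ adapted to this flag gives
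$$
\cE(F)=\cO_E(d)\oplus\cO_E(d-1)\oplus\cO_E(d-2),
$$
with the first two summands corresponding to $W_j$. Let $\cH$ be the locally free sheaf $\cO W_j+\cO(1)V$. Put $\cF_1=\cF\cap\cH$ and $F_1=H^0(\cF_1(N))$. Then $\cF(N)/\cF_1(N)$ is the last summand $\cO_E(d-2)$. Hence $F_1$ contains $\m F$ and has colength $d-1$ in $F$.

In the same way, $\Lambda_{N-1}(\cF)$ surjects onto $H^0(\cO_E(d-3))$. As $H^1(\cF(N-1))=0$, we get $H^1(\cF_1(N-1))=0$. By Lemma~\ref{reg}, $F_1$ is contracted of order $3N+1$. By Lemma~\ref{move}, it is the only surviving term. Thus
$$
e_{3N+4}\,e_{d-1}[F]=[\m F_1].
$$
Lemma~\ref{reg} also shows that $\m F_1$ is contracted of order $3N+4$ and generates $\cF_1(N+1)$.

The bundle $\cE(\m F_1)$ is the image of $\cF_1(N+1)$ in $\cH(N+1)|_E$. We compute it from the chain
$$
\cF_1\ \supseteq\ \cF^\flat(1)\ \supseteq\ (\cF^\flat\cap\cH)(1)=\cF_1\cap\cH(1).
$$
After twisting by $\cO(N+1)$, the first factor is the part of $\cE(F)(1)$ corresponding to $W_j$, namely $\cO_E(d+1)\oplus\cO_E(d)$. The second factor is computed as $\cF(N)/\cF_1(N)$ was, with $N+2$ and $\alpha-1$ in place of $N$ and $\alpha$. It is therefore $\cO_E(d+n)$. Since $n\ge2$, the extension splits:
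$$
\cE(\m F_1)\cong\cO_E(d+n)\oplus\cO_E(d+1)\oplus\cO_E(d),\qquad d+n>d+1.
$$

A term $F''$ of $e_{2d+3}[\m F_1]$ is killed by $e_{3N+9}$ unless $s(F'')\ge3N+6=o(\m F_1)+2$. By Lemma~\ref{move} with $c=2$, at most one term survives. The lattice $\Lambda_{N+2}(\cF^\flat)$ is such a term. Indeed, it has $s=3N+6$, and it is the kernel of the surjection
$$
\m F_1\to H^0\bigl(\cO_E(d+1)\oplus\cO_E(d)\bigr),
$$
whose target has dimension $2d+3$ and is killed by $\m$. By~\eqref{test}, the operator $e_{3N+9}$ maps this lattice to $\Lambda_{N+3}(\cF^\flat)$.
\end{proof}

Let $I_\Gamma(q)$ be the number of ways to assign a point of $\mathbb P^2(\mF_q)$ to each point vertex of $\Gamma$ and a line to each line vertex so that adjacent vertices receive incident elements. The elements assigned need not be distinct.

\begin{thm}\label{incidence}
For every bipartite graph $\Gamma$, the function $I_\Gamma$ belongs to $\cS$.
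\end{thm}

\begin{proof}
Number the edges, and let $\Delta_m$ be the set of data whose subspaces satisfy the incidences given by the first $m$ edges. We claim that, for $0\le m\le g$, the family
$$
\sum_{\delta\in\Delta_m}[\cF(\delta;\alpha,\beta)]
$$
is attainable for some $\alpha,\beta$ with $a_h-m\le\alpha_h\le a_h$ and $b_h-m\le\beta_h\le b_h$. The case $m=0$ is Proposition~\ref{store}.

Suppose that the claim holds for some $m<g$, and let the next edge join a point vertex $i$ to a line vertex $j$. We have $4\le\beta_h\le\alpha_h-4$ and $\alpha_h-\alpha_{h+1}\ge5$. In what follows, the order at $z_h$ stays between $3\alpha_h-3$ and $3\alpha_h+2$. So the orders differ by at least $10$, and Lemma~\ref{match} applies to every move.

For $h=i,j$, apply the move $(c_h(\alpha_h-\beta_h);\,3\alpha_h\to3\alpha_h+c_h)$. By Lemma~\ref{switch}(i), we obtain $\sum_{\delta\in\Delta_m}[\cF^+(\delta;\alpha,\beta)]$. By Lemma~\ref{compare}, the family
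$$
\sum_{\delta\in\Delta_{m+1}}[\cF^+(\delta;\alpha-1,\beta)]
$$
is then attainable. Finally, for $h=i,j$, apply the move
$$
\bigl((3-c_h)(\alpha_h-\beta_h);\ 3\alpha_h-3+c_h\to3\alpha_h\bigr).
$$
By Lemma~\ref{switch}(ii), the stalk at $z_h$ becomes $L(\alpha_h,\beta_h-1,W_h)$ for $h=i,j$. For the other $h$ it remains $L(\alpha_h-1,\beta_h,W_h)$. This proves the claim for $m+1$.

Taking $m=g$ and summing the coefficients, we find that
$$
|\Delta_g|=q^n\prod_{h=0}^{n-1}(q+1-h)\cdot I_\Gamma(q)
$$
belongs to $\cS$. Hence so does $I_\Gamma$.
\end{proof}

\section{From incidences to schemes}\label{proofs}

It remains to encode polynomial equations by points and lines. The method is von Staudt's. It underlies Mn\"ev's universality theorem~\cite{Mnev} and is applied to point counts in~\cite{BB}. We include the short version that we need.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mainrho}]
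Consider configurations of labelled points and lines in $\mathbb P^2(\mF_q)$ in which some incidences are required and some others are forbidden. By Theorem~\ref{incidence} and the inclusion-exclusion formula, their number belongs to $\cS$.

The scheme $Y$ has a finite partition into locally closed affine subschemes. So we may assume that $Y$ is given by finitely many equations $f=f'$, where $f$ and $f'$ are polynomials with nonnegative integer coefficients.

Begin with four points and six lines, one line for each pair of the points. Require each line to contain its own pair and neither of the other two points. The group $\PGL_3(q)$ acts simply transitively on these frames. We may therefore fix the frame, at the cost of a factor $|\PGL_3(q)|$. Choose affine coordinates in which its points are $(0,0)$, $(1,1)$ and the points at infinity of the two axes. Its lines then include the diagonal and the line at infinity.

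For each variable, add a point lying on the diagonal but not on the line at infinity. Such a point is $(\xi,\xi)$ for an arbitrary $\xi\in\mF_q$.

Given $(\xi,\xi)$ and $(\zeta,\zeta)$, we construct their sum and product as follows. The horizontal line through $(\zeta,\zeta)$ meets the vertical lines of the frame in $(0,\zeta)$ and $(1,\zeta)$. Draw the parallel to the diagonal through $(0,\zeta)$, and the line joining $(0,0)$ to $(1,\zeta)$. These meet the vertical line through $(\xi,\xi)$ in $(\xi,\xi+\zeta)$ and $(\xi,\xi\zeta)$. The horizontal lines through the last two points meet the diagonal in $(\xi+\zeta,\xi+\zeta)$ and $(\xi\zeta,\xi\zeta)$.

For all values of $\xi$ and $\zeta$, each step joins two distinct points or intersects two distinct lines of the projective plane. So each new element is determined uniquely by two required incidences. In this way we construct $(f,f)$ and $(f',f')$ for each equation, and we require $(f,f)$ to lie on the vertical line through $(f',f')$.

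The number of resulting configurations is $|\PGL_3(q)|\,|Y(\mF_q)|$. Hence $|Y(\mF_q)|$ belongs to $\cS$, which is Theorem~\ref{main}. Theorem~\ref{mainrho} follows by Proposition~\ref{ST}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{false}]
Suppose that (i) fails. Let $Y$ be an elliptic curve over $\mF_p$, and put $\theta(q)=q+1-|Y(\mF_q)|$ for powers $q$ of $p$. The identity given by Theorem~\ref{main} or Theorem~\ref{mainrho} involves finitely many tuples. So there is a single $e$ such that all the $f_{\bl}$ in it are polynomial on the powers of $p^e$. This set of powers is stable under $q\mapsto q^d$. Hence $\theta$ agrees with a rational function on all large powers of $p^e$.

By Hasse's inequality $|\theta(q)|\le2\sqrt q$, this rational function is bounded as $q\to\infty$. That contradicts the identity $\theta(q^2)=\theta(q)^2-2q$.

Suppose that (ii) fails, and take $Y=\Spec\mZ[T]/(T^3-2)$. By Theorem~\ref{main}, there is a multiple $m$ of $3$ such that $|Y(\mF_p)|$ agrees with a rational function on all large primes $p\equiv1\pmod m$. The $m$th cyclotomic field contains no cube root of $2$. By Chebotarev's density theorem, $|Y(\mF_p)|$ therefore takes each of the values $0$ and $3$ at infinitely many of these primes. This is impossible for a rational function.
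\end{proof}

\end{document}
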